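\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title{Exact likelihood theory for latent Gaussian models with an application to autoregressive binary panels with dependent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the exact maximum likelihood estimator is consistent, asymptotically normal and efficient in identifiable models where a dependent Gaussian field is observed through a log-concave response density. The class contains multivariate autoregressive probit models whose noise is correlated across species, sites and dates, as well as spatial probit and logit models, Poisson log-normal models and stochastic volatility. No Markov property, stationarity or geometry of the index set is required of the field. We ask that its covariance matrix be bounded below and, together with its derivatives, bounded on $\ell^r$ for some $r>2$. Bounded absolute row sums suffice. A counterexample shows that the result fails for $r=2$. The main step is a deterministic estimate: the normalized observed information is continuous in the parameter and, for the normalized Hamming distance, in the data, uniformly in the sample size.
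\end{abstract}

\section{Introduction}

Thresholding a Gaussian vector is a standard way to model correlated binary responses (Ashford and Sowden, 1970; Chib and Greenberg, 1998). Motivated by absence-presence surveys in ecology, Franchi and Truquet (2024) studied the autoregressive version
\begin{equation}\label{probit}
Y_{a,j,t}=\ind\{\lambda_{a,j,t}+\varepsilon_{a,j,t}>0\},\qquad
\lambda_{j,t}=C+\sum_{l=1}^pA_lY_{j,t-l}+BX_{j,t-1},
\end{equation}
for species $a\le k$, sites $j\le n$ and dates $t\le T$. Their stationarity theory allows serially dependent noise, but their inference results need noise that is independent across dates and sites. They point out that independence between sites is only an approximation, and they raise the question of improving on the efficiency of pairwise likelihood.

When the noise is dependent, the likelihood of \eqref{probit} is a single Gaussian integral of dimension $knT$, and its logarithm is no longer a sum of local terms. The usual response is to give up efficiency and work with marginal, pairwise or moment criteria. See Poirier and Ruud (1988) and Tuzcuoglu (2023) for serial dependence, and Heagerty and Lele (1998), Pinkse and Slade (1998) and Wang et al.\ (2013) for spatial dependence. The same obstacle appears for parameter-driven counts (Zeger, 1988), for spatial generalized linear mixed models (Diggle et al., 1998) and for latent Gaussian models in general (Rue et al., 2009).

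Asymptotic theory for the exact likelihood has relied on special structure. It is classical when the Gaussian field is itself observed (Mardia and Marshall, 1984; Lee, 2004). For hidden Markov models, asymptotic normality was proved for finite or compact state spaces by Bickel et al.\ (1998), Jensen and Petersen (1999) and Douc et al.\ (2004), and consistency for general state spaces by Douc et al.\ (2011). Fuh (2006) states normality results for general state spaces; see Jensen (2010) for objections to the proofs. Xu and Lee (2015) treat a spatial Tobit model with an explicit likelihood, and Jiang (2013, 2025) treats crossed random effects. We know of no limit distribution theory for the exact likelihood of a binary model with general serial or spatial Gaussian dependence.

\medskip
We provide such a theory for the following model. Let $G\sim\mathcal N(0,\Gamma_\theta)$ be an unobserved vector of $\R^N$. Given $G$ and $Y_1,\dots,Y_{i-1}$, the observation $Y_i$ has density
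\begin{equation}\label{model}
q(\,\cdot\mid H_i),\qquad H_i=\lambda_i(\theta;Y)+G_i,
\end{equation}
where $\lambda_i(\theta;y)$ depends on $y$ only through $y_1,\dots,y_{i-1}$, and $h\mapsto q(y\mid h)$ is log-concave. Model \eqref{probit} takes this form once a small independent component is split off from the noise.

Our first result is that the normalized observed information is uniformly continuous, with a modulus that does not depend on $N$. Combined with a concentration inequality, this does the work usually done by the ergodic theorem or by filter stability.

Secondly, we deduce local asymptotic normality, the consistency and efficiency of the global maximum likelihood estimator, and the theorems of Wilks and Bernstein--von Mises. We also show that the exponent in our condition on $\Gamma_\theta$ cannot be lowered.

Finally, we apply these results to \eqref{probit} when $nT\to\infty$ in any manner, without any smallness condition on the autoregressive matrices. We also treat counts and stochastic volatility.

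Section 2 gives the assumptions and the continuity theorem, Section 3 the inference results and Section 4 the applications. After a conclusion, all proofs are collected in Section 6.

\section{Regularity of the likelihood function}

\subsection{Framework}

The responses take values in a Polish space $\Y$, and $q(\cdot\mid h)$ is a positive density with respect to a $\sigma$-finite measure $\nu$. The parameter set $\Theta\subset\R^d$ is compact and convex, and the true value $\theta_0$ is an interior point. The functions $\lambda_i$ and the matrices $\Gamma_\theta$ may change arbitrarily with $N$. Covariates are treated as fixed and are included in $\lambda_i$. The log-likelihood is
\[
\ell_N(\theta;y)=\log\int_{\R^N}\varphi_{\Gamma_\theta}\big(h-\lambda(\theta;y)\big)\prod_{i=1}^Nq(y_i\mid h_i)\dd h ,
\]
where $\varphi_\Gamma$ is the $\mathcal N(0,\Gamma)$ density. Set $V(y,h)=-\log q(y\mid h)$. Primes on $V$ denote derivatives in $h$. The constant $K\ge2$ below does not depend on $N$.

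\begin{enumerate}[label=\textbf{A\arabic*}]
\item The function $V(y,\cdot)$ is convex and of class $\mathcal C^3$. For some measurable $\kappa:\Y\to[1,\infty)$,
\[
|V'(y,0)|\le\kappa(y),\quad V''+|V'''|\le K(\kappa+|V'|),\quad \int\kappa(y)^4q(y\mid h)\,\nu(\mathrm dy)\le Ke^{K|h|}.
\]
\item Each $\lambda_i$ is $\mathcal C^3$ in $\theta$, with partial derivatives of orders $0$ to $3$ bounded by $K$. One of the following two conditions holds.
\begin{enumerate}[label=(\alph*)]
\item For a fixed $m\ge1$, $\lambda_i$ depends on $y$ only through $y_{i-m},\dots,y_{i-1}$.
\item There are $a_{ij}\ge0$ with $\sum_ia_{ij}\le1-1/K$ for all $j$, and with the following property. For all $\theta$ and $g\in\R$, changing $y_j$ moves $q(\cdot\mid\lambda_i+g)$ by at most $a_{ij}$ in total variation, and moves each derivative of $\lambda_i$ of order $0$ to $2$ by at most $Ka_{ij}$.
\end{enumerate}
\item The map $\theta\mapsto\Gamma_\theta$ is $\mathcal C^3$ and $\Gamma_\theta\succeq K^{-1}I$. For a fixed $r\in(2,\infty]$, its partial derivatives of orders $0$ to $3$ have operator norm at most $K$ on $\ell^r$.
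\end{enumerate}

Assumption \textbf{A1} holds for the probit and logit links with a constant $\kappa$, because $V''$ and $V'''$ are bounded. It holds for the Poisson law with mean $e^h$, where $V''=V'''=V'+y$ and $\kappa(y)=1+y$. It also holds for the law $\mathcal N(0,e^h)$, where $V''=-V'''=\frac12-V'$ and $\kappa(y)=1+y^2$.

Assumption \textbf{A2}(a) allows feedback of any fixed strength within a site. Assumption \textbf{A2}(b) allows weak feedback along an arbitrary network, such as dispersal between sites. The ordering of the observations plays no role in \textbf{A3}. For $r=\infty$, that assumption bounds absolute row sums. By Lemma \ref{inverse}, it can equivalently be imposed on the precision matrix, up to a change of $r$ and $K$. This form is convenient for spatial autoregressions and Markov random fields.

\subsection{Uniform continuity and concentration}

For $x\in\R^N$, let $|x|_s=(N^{-1}\sum_i|x_i|^s)^{1/s}$. The symbol $|\cdot|$ without a subscript is the ordinary Euclidean norm. We write $\kappa(y)$ for the vector $(\kappa(y_i))_i$, and $d_H(y,\tilde y)$ for the number of coordinates where $y$ and $\tilde y$ differ. The normalized observed information is
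\[
J_N(\theta;y)=-N^{-1}\nabla^2\ell_N(\theta;y).
\]

\begin{theo}\label{regular}
Suppose that \textbf{A1}--\textbf{A3} hold.
\begin{enumerate}[label=\arabic*)]
\item There is a constant $C$ such that, for all $N$, $\theta$ and $y$,
\[
N^{-1}|\nabla\ell_N(\theta;y)|+|J_N(\theta;y)|\le C\,|\kappa(y)|_2^2 .
\]
\item For all $M,\eta>0$ there is $\delta>0$, independent of $N$, such that
\[
|J_N(\theta;y)-J_N(\tilde\theta;\tilde y)|<\eta
\]
whenever $|\kappa(y)|_4\le M$, $|\kappa(\tilde y)|_4\le M$ and $|\theta-\tilde\theta|+d_H(y,\tilde y)/N\le\delta$.
\end{enumerate}
\end{theo}

Let $\mathcal L_N$ be the set of measurable $f:\Y^N\to\R$ such that $|f(y)-f(\tilde y)|\le d_H(y,\tilde y)$.

\begin{prop}\label{concentration}
Under \textbf{A1}--\textbf{A3}, for every $s\ge2$ there is $C_s$ such that, for all $N$, $\theta\in\Theta$ and $f\in\mathcal L_N$,
\[
\E_\theta|f(Y)-\E_\theta f(Y)|^s\le C_sN^{s/2}.
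\]
\end{prop}

\paragraph{Notes.}
\begin{enumerate}
\item For binary responses, Theorem \ref{regular} applies to every data set, whether or not it was generated by the model.
\item Its proof borrows tools from the study of convex interface models. These are the covariance representation of Helffer and Sj\"ostrand (1994), in the dynamical form associated with Naddaf and Spencer (1997), and the coupling of Langevin diffusions used by Funaki and Spohn (1997). The use of an exponent slightly above $2$ is in the spirit of Meyers (1963). A related statement in that field is the $\mathcal C^2$ regularity of the surface tension (Armstrong and Wu, 2022). Whiteley (2021) used log-concavity to prove filter stability.
\item Under \textbf{A2}(a), Proposition \ref{concentration} rests on a quantitative form of the coalescence argument that Franchi and Truquet (2024) use for stationarity.
\end{enumerate}

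\section{Theory and inference for the exact likelihood}

\subsection{Asymptotic results}

We omit the argument $Y$ when no confusion can arise. Define
\[
\Delta_N=N^{-1/2}\nabla\ell_N(\theta_0),\qquad \I_N=\E_{\theta_0}J_N(\theta_0)=\E_{\theta_0}\Delta_N\Delta_N^\top,
\]
\[
D_N(\theta)=N^{-1}\sup_{f\in\mathcal L_N}\big(\E_\theta f-\E_{\theta_0}f\big).
\]
The quantity $D_N$ is the dual form of Ornstein's $\bar d$-distance. We use the following identification condition.

\begin{enumerate}[label=\textbf{A\arabic*},start=4]
\item For every $\eta>0$, $\liminf_N\inf_{|\theta-\theta_0|\ge\eta}D_N(\theta)>0$. The smallest eigenvalue of $\I_N$ has a positive lower limit.
\end{enumerate}

Let $\hat\theta_N$ be any estimator such that $\ell_N(\hat\theta_N)\ge\sup_\Theta\ell_N-o_\P(1)$.

\begin{theo}\label{main}
Suppose that \textbf{A1}--\textbf{A3} hold. Limits are taken under $\P_{\theta_0}$ as $N\to\infty$.
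\begin{enumerate}[label=\arabic*)]
\item The matrices $\I_N$ are bounded and, for every sequence $\delta_N\to0$,
\begin{equation}\label{hessian}
\sup_{|\theta-\theta_0|\le\delta_N}|J_N(\theta)-\I_N|=o_\P(1).
\end{equation}
The model is locally asymptotically normal. That is, uniformly for $u$ in compact sets,
\begin{equation}\label{lan}
\ell_N(\theta_0+u/\sqrt N)-\ell_N(\theta_0)=u^\top\Delta_N-\tfrac12u^\top\I_Nu+o_\P(1),
\end{equation}
and $\Delta_N\Rightarrow\mathcal N(0,\I)$ along any subsequence on which $\I_N\to\I$.
\item Suppose that \textbf{A4} also holds. Then $\sqrt N(\hat\theta_N-\theta_0)=\I_N^{-1}\Delta_N+o_\P(1)$, and
\[
\big(NJ_N(\hat\theta_N)\big)^{1/2}(\hat\theta_N-\theta_0)\Rightarrow\mathcal N(0,I_d),\qquad
2\big(\ell_N(\hat\theta_N)-\ell_N(\theta_0)\big)\Rightarrow\chi^2_d .
\]
For any prior density that is continuous and positive at $\theta_0$, the total variation distance between the posterior and $\mathcal N(\hat\theta_N,(N\I_N)^{-1})$ tends to $0$ in probability.
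\item Assumption \textbf{A4} holds if, for some $c>0$ and all large $N$,
\begin{equation}\label{ident}
D_N(\theta)\ge c|\theta-\theta_0|,\qquad\theta\in\Theta .
\end{equation}
\end{enumerate}
\end{theo}

\paragraph{Notes.}
\begin{enumerate}
\item By points 1) and 2), $\hat\theta_N$ is efficient in the sense of H\'ajek and Le Cam (see Le Cam and Yang, 2000). In particular, no regular composite likelihood estimator has a smaller asymptotic variance. Standard errors come from the Hessian, with no sandwich correction.
\item The eigenvalue condition in \textbf{A4} cannot be dropped. If it fails, \eqref{lan} shows that no estimator is $\sqrt N$-consistent uniformly near $\theta_0$.
\item For binary responses and fixed $d$, an estimator $\hat\theta_N$ can be computed in randomized polynomial time. Each likelihood value is the integral of a log-concave function, so it can be approximated with relative error $1/N$ (Lov\'asz and Vempala, 2006). By Theorem \ref{regular}, it is enough to maximize over a grid of mesh $N^{-2}$. We make no claim that this procedure is practical.
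\end{enumerate}

\subsection{Sharpness of the condition on the covariance}

When the Gaussian field is observed, bounds on spectral norms are enough for the classical theory. This is no longer true after thresholding.

\begin{prop}\label{sharp}
There is a probit model without feedback, with $d=1$, that satisfies \textbf{A1}, \textbf{A2}, \textbf{A4}, and \textbf{A3} with $r=2$, and in which $\sqrt N(\hat\theta_N-\theta_0)$ has a non-Gaussian limit.
\end{prop}

\section{Inference for panel type data and related models}

\subsection{The multivariate autoregressive probit model with dependent noise}

Consider \eqref{probit} with $k$ and $p$ fixed, and set $N=knT$. Write $\theta=(\gamma,\rho)$, where $\gamma$ collects $C,A_1,\dots,A_p,B$.

\begin{enumerate}[label=\textbf{B\arabic*}]
\item The initial values and the covariates are non-random, and the covariates are uniformly bounded.
\item The vector of all $N$ noise terms is $\mathcal N(0,\Sigma_\rho)$, and $\Sigma_\rho$ satisfies the conditions placed on $\Gamma_\theta$ in \textbf{A3}.
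\end{enumerate}

One example is the Kronecker product of three factors: a correlation matrix between species, the temporal correlation $\phi^{|t-t'|}$, and an exponential spatial correlation with a nugget. The sites may be any points of the plane that are at least a fixed distance apart. The parameters are kept in a compact set on which no factor degenerates.

The next condition is an explicit criterion for identification.

\begin{enumerate}[label=\textbf{B\arabic*},start=3]
\item The matrix $\Sigma_\rho$ has unit diagonal. Either the model has no lagged responses ($p=0$), or the noise terms at different dates are independent. For some $c>0$,
\[
\sum_{j\le n}\sum_{p<t\le T}\binom{1}{X_{j,t-1}}\binom{1}{X_{j,t-1}}^{\!\top}\succeq cN\,I,\qquad
\sum_{e\in\mathcal E}|\Sigma_\rho(e)-\Sigma_{\rho_0}(e)|\ge cN|\rho-\rho_0| .
\]
Here $\mathcal E$ is the edge set of a graph of bounded degree on the $N$ observations. If $p\ge1$, its edges join observations of the same date.
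\end{enumerate}

\begin{cor}\label{corprobit}
Under \textbf{B1} and \textbf{B2}, model \eqref{probit} satisfies \textbf{A1}--\textbf{A3}, so Theorem \ref{main} applies as $nT\to\infty$. If \textbf{B3} also holds, then so does \textbf{A4}.
\end{cor}

\paragraph{Notes.}
\begin{enumerate}
\item Either $n$ or $T$ may stay fixed. The corollary therefore covers a single time series, a short panel and a single spatial map. The covariates need not be stationary. Random covariates that are independent of the noise are handled by conditioning.
\item Lagged responses and serially correlated noise may both be present. In that case \textbf{A4} must be checked for the model at hand, because the two sources of persistence can be confounded.
\end{enumerate}

\subsection{Counts and stochastic volatility}

Suppose that $\lambda_i$ does not depend on $y$, and that $q(\cdot\mid h)$ is either the Poisson law with mean $e^h$ or the law $\mathcal N(0,e^h)$. For $e=\{i,j\}$, let $\pi_e(\theta)\in\R^5$ collect the means, the variances and the covariance of $(H_i,H_j)$.

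\begin{cor}\label{corcount}
Assume \textbf{A2} and \textbf{A3}. Assume also that $\sum_{e\in\mathcal E}|\pi_e(\theta)-\pi_e(\theta_0)|\ge cN|\theta-\theta_0|$ for some $c>0$ and some graph of bounded degree with edge set $\mathcal E$. Then all conclusions of Theorem \ref{main} hold.
\end{cor}

For instance, take $\lambda_i=\mu$ and $\Gamma_\theta(i,j)=v\phi^{|i-j|}$, with $\Theta\subset\R\times(0,\infty)\times(-1,1)$. Consecutive pairs satisfy the hypothesis. The maximum likelihood estimator is therefore asymptotically normal and efficient in the standard stochastic volatility model and in the Poisson model with a latent autoregression.

\section{Conclusion}

Exact likelihood inference is valid in log-concave latent Gaussian models under an operator bound on the covariance, and the exponent in that bound is sharp. For absence-presence panels, this removes the independence assumptions on the noise and identifies the efficiency that composite likelihoods aim to approach.

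Some cases remain open. Assumption \textbf{A3} excludes long memory and random effects of fixed size shared by unboundedly many observations. Our covariates are bounded and strictly exogenous, whereas Franchi and Truquet (2024) allow unbounded and sequentially exogenous covariates when the noise is independent. The dimension of $\theta$ is fixed, and $q$ contains no unknown parameter.

\section{Supplementary material}

The constants $C,c>0$ may change from line to line and never depend on $N$. For a random vector $X\in\R^N$, set $\|X\|_s=(\E|X|_s^s)^{1/s}$. This is the $L^s$ norm of $X_\iota$, where $\iota$ is an independent uniform index in $\{1,\dots,N\}$.

\subsection{Preliminary results}

\begin{lem}\label{inverse}
If symmetric matrices $\Gamma_\theta$ satisfy \textbf{A3}, then so do $P_\theta=\Gamma_\theta^{-1}$, for some $r\in(2,4]$ and another constant $K$. Both families, and their derivatives up to order $3$, are also bounded on $\ell^2$.
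\end{lem}

\begin{proof}
By duality and the Riesz--Thorin theorem, a symmetric matrix of norm at most $K$ on $\ell^r$ has norm at most $K$ on $\ell^s$ for $2\le s\le r$. Hence $R=I-\Gamma_\theta/K$ has norm at most $1-K^{-2}$ on $\ell^2$ and at most $2$ on $\ell^r$. By interpolation, its norm on $\ell^s$ is at most $1-K^{-2}/2$ for some $s\in(2,4]$. So $P_\theta=K^{-1}\sum_{j\ge0}R^j$ is bounded on $\ell^s$, and $P_\theta\succeq K^{-1}I$. The derivatives of $P_\theta$ are sums of products of $P_\theta$ and derivatives of $\Gamma_\theta$.
\end{proof}

From now on, $r$ is the exponent given by this lemma. Gronwall's lemma and \textbf{A1} give
\begin{equation}\label{growth}
|V'(y,h)|+V''(y,h)+|V'''(y,h)|\le C\kappa(y)e^{K|h|}.
\end{equation}
Since $|H_i|\le K+|G_i|$ and $\mathrm{Var}(G_i)\le K$, we also have
\begin{equation}\label{kappa}
\sup_{\theta\in\Theta}\E_\theta|\kappa(Y)|_4^4\le C.
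\end{equation}

Fix $\theta$ and $y$, and write $P=P_\theta$ and $\lambda=\lambda(\theta;y)$. The conditional law $\mu$ of $H$ given $Y=y$ has density proportional to $e^{-U}$, where
\[
U(h)=\tfrac12(h-\lambda)^\top P(h-\lambda)+\sum_iV(y_i,h_i).
\]
We write $V'(h)$ and $V''(h)$ for the vectors with coordinates $V'(y_i,h_i)$ and $V''(y_i,h_i)$. Then $\nabla^2U=P+\mathrm{diag}(V'')\succeq cI$.

Let $\Lambda(\theta,h)=\log\varphi_{\Gamma_\theta}(h-\lambda(\theta;y))$. For fixed $N$, the $\theta$-derivatives of $e^\Lambda$ of order at most $2$ are bounded by one Gaussian function of $h$, uniformly in $\theta$ and $y$. The product $\prod_iq(y_i\mid h_i)$ integrates to one in $y$ and, by convexity of $V$, grows at most exponentially in $h$. We may thus differentiate twice under the integrals in $h$ and in $y$. This gives $\E_\theta\nabla\ell_N(\theta)=0$, the equality of the two expressions for $\I_N$, and the identities of Fisher and of Louis (1982):
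\begin{equation}\label{louis}
\partial_\alpha\ell_N=\mu(\partial_\alpha\Lambda),\qquad
\partial_{\alpha\beta}\ell_N=\mu(\partial_{\alpha\beta}\Lambda)+\mathrm{Cov}_\mu(\partial_\alpha\Lambda,\partial_\beta\Lambda).
\end{equation}
By \textbf{A2} and Lemma \ref{inverse}, each of the functions $\partial_\alpha\Lambda$ and $\partial_{\alpha\beta}\Lambda$ has the form
\begin{equation}\label{quad}
f(h)=h^\top Qh+b^\top h+Nb_0,
\end{equation}
where $Q$ is symmetric and bounded on $\ell^2$ and $\ell^r$, and $|b|_r+|b_0|\le C$.

\begin{lem}\label{moments}
If $X\sim\mu$, then $\|X\|_2+\|V'(X)\|_2+\|V''(X)\|_2\le C|\kappa(y)|_2$.
\end{lem}

\begin{proof}
The law $\mu$ has Gaussian tails, so \eqref{growth} makes these norms finite and justifies integration by parts. First, $\E[X^\top\nabla U(X)]=N$ and $h^\top\nabla U(h)\ge c|h|^2+h^\top\nabla U(0)$. Hence
\[
c\|X\|_2^2\le1+\|X\|_2\,|\nabla U(0)|_2 .
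\]
As $|\nabla U(0)|_2\le C|\kappa(y)|_2$, this bounds $\|X\|_2$. Next, $\E|\nabla U(X)|^2=\E\,\mathrm{tr}\,\nabla^2U(X)$, so \textbf{A1} gives
\[
\|\nabla U(X)\|_2^2\le C|\kappa(y)|_2+C\|V'(X)\|_2 .
\]
Since $V'(X)=\nabla U(X)-P(X-\lambda)$, we obtain $\|V'(X)\|_2^2\le C|\kappa(y)|_2^2+C\|V'(X)\|_2$. This bounds $\|V'(X)\|_2$, and \textbf{A1} then bounds $\|V''(X)\|_2$.
\end{proof}

\subsection{Proof of Theorem \ref{regular}}

Let $f$ be as in \eqref{quad}. The inequality of Brascamp and Lieb (1976) gives $\mathrm{Var}_\mu f\le c^{-1}\mu(|\nabla f|^2)$. By Lemma \ref{moments}, $|\mu(f)|+\mathrm{Var}_\mu f\le CN|\kappa(y)|_2^2$. Point 1) follows from \eqref{louis}.

For point 2), take any sequence of tuples $(N,\theta,y,\tilde\theta,\tilde y)$ with $|\kappa(y)|_4\le M$, $|\kappa(\tilde y)|_4\le M$ and $|\theta-\tilde\theta|+d_H(y,\tilde y)/N\to0$. It suffices to prove that $J_N(\theta;y)-J_N(\tilde\theta;\tilde y)\to0$. All limits below are taken along this sequence. Constants may depend on $M$, and a tilde marks objects built from $(\tilde\theta,\tilde y)$.

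Under either form of \textbf{A2}, the vector $\lambda$ and its $\theta$-derivatives of order at most $2$ change by $o(1)$ in the norm $|\cdot|_1$. Their coordinates are bounded, so the same holds in $|\cdot|_2$. Therefore, in \eqref{quad},
\begin{equation}\label{coeff}
\|Q-\tilde Q\|_{\mathrm{op}}+|b-\tilde b|_2+|b_0-\tilde b_0|\to0,
\end{equation}
where $\|\cdot\|_{\mathrm{op}}$ is the norm on $\ell^2$. Likewise, $\|P-\tilde P\|_{\mathrm{op}}+|P\lambda-\tilde P\tilde\lambda|_2\to0$.

\paragraph{Step 1: the latent vector is spread over its coordinates.}
Call a sequence of random vectors $X$ \emph{flat} if $X_\iota^2$ is uniformly integrable. Equivalently, for every $\eta>0$ one can write $X=X^{(1)}+X^{(2)}$ with $\|X^{(1)}\|_r\le C_\eta$ and $\|X^{(2)}\|_2\le\eta$. Two properties follow directly.
\begin{enumerate}[label=(F\arabic*)]
\item Flatness is preserved by sums. It is also preserved by linear maps, possibly random, whose norms on $\ell^2$ and $\ell^r$ are bounded by a constant.
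\item If $X$ is flat and $w$ is a random vector with $0\le w_i\le1$ and $\|w\|_1\to0$, then the coordinatewise product satisfies $\|wX\|_2\to0$.
\end{enumerate}

We show that $X\sim\mu$ is flat. Consider the Langevin equation
\begin{equation}\label{langevin}
\mathrm dX_t=-\nabla U(X_t)\dd t+\sqrt2\dd W_t ,
\end{equation}
where $W$ is a standard Brownian motion in $\R^N$. Because $U$ is $\mathcal C^3$ and uniformly convex, this equation has global strong solutions, and $\mu$ is reversible. Two solutions driven by the same $W$ approach each other at rate $e^{-ct}$. Let $X_t$ start from $\mu$ and let $Z_t$ start from $0$. By Lemma \ref{moments}, $\|X_t-Z_t\|_2\le Ce^{-ct}$.

Convexity gives $-z_iV'(y_i,z_i)\le|z_i|\kappa(y_i)$. By H\"older's inequality, the generator of \eqref{langevin} applied to $z\mapsto|z|_r^r$ is thus at most
\[
r|z|_r^{r-1}\big(|P(z-\lambda)|_r+|\kappa(y)|_r\big)+r(r-1)|z|_r^{r-2}\le C(1+|z|_r^r).
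\]
It\^o's formula, localization and Gronwall's lemma give $\|Z_t\|_r\le Ce^{Ct}$. Since $X_t\sim\mu$ for every $t$, the decomposition $X_t=Z_t+(X_t-Z_t)$ proves flatness. The same argument applies to $\tilde\mu$.

\paragraph{Step 2: coupling the two conditional laws.}
Run \eqref{langevin} for $U$ and for $\tilde U$ with the same $W$, starting from $\mu$ and $\tilde\mu$ respectively. Each of the two processes is stationary. Put $\zeta(t)=\|X_t-\tilde X_t\|_2^2$ and $S=\{i:y_i\ne\tilde y_i\}$. Then
\[
\zeta'(t)=-2N^{-1}\E\big[(X_t-\tilde X_t)^\top\big(\nabla U(X_t)-\nabla\tilde U(\tilde X_t)\big)\big],
\]
where the difference of gradients equals
\[
P(X_t-\tilde X_t)+(P-\tilde P)\tilde X_t-(P\lambda-\tilde P\tilde\lambda)+\big(V'(X_t)-\tilde V'(\tilde X_t)\big).
\]
For $i\notin S$, the $i$th coordinate of the last term has the sign of $X_{t,i}-\tilde X_{t,i}$, by convexity. For $i\in S$, we use the Cauchy--Schwarz inequality and Lemma \ref{moments}. This yields
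\[
\zeta'(t)\le-c\,\zeta(t)+o(1)+C\big(\|\ind_SX_t\|_2+\|\ind_S\tilde X_t\|_2\big).
\]
By stationarity and (F2), the last term is $o(1)$ uniformly in $t$. Hence $\zeta(t)\le Ce^{-ct}+o(1)$. We move the origin of time to a date that tends to infinity along the sequence. This gives two stationary solutions such that
\begin{equation}\label{coupling}
\sup_{t\ge0}\|X_t-\tilde X_t\|_2\to0 .
\end{equation}
Together with \eqref{coeff} and Lemma \ref{moments}, it follows that, for each function \eqref{quad},
\begin{equation}\label{means}
N^{-1}\big(\mu(f)-\tilde\mu(\tilde f)\big)\to0,\qquad\sup_{t\ge0}\|\nabla f(X_t)-\nabla\tilde f(\tilde X_t)\|_2\to0 .
\end{equation}
This settles the expectation in the second identity of \eqref{louis}. The covariance needs a separate argument, because \eqref{coupling} controls $f$ only up to $o(N)$, whereas $f$ fluctuates on the scale $\sqrt N$.

\paragraph{Step 3: representation of the covariance.}
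Let $f=\partial_\alpha\Lambda$ and $g=\partial_\beta\Lambda$. Let $v_t$ solve
\[
\dot v_t=-\nabla^2U(X_t)\,v_t,\qquad v_0=\nabla f(X_0),
\]
so that $|v_t|_2\le e^{-ct}|v_0|_2$. The Helffer--Sj\"ostrand formula states that
\begin{equation}\label{hs}
\mathrm{Cov}_\mu(f,g)=\int_0^\infty\E\big[\nabla g(X_t)^\top v_t\big]\dd t .
\end{equation}
Indeed, if $(T_t)$ is the semigroup of \eqref{langevin}, reversibility gives $\mathrm{Cov}_\mu(f,g)=\int_0^\infty\mu(\nabla f^\top\nabla T_tg)\dd t$. Moreover, $v_t$ is the derivative of $X_t$ with respect to its initial value, in the direction $v_0$.

After division by $N$, the integrand in \eqref{hs} is bounded by $Ce^{-ct}$. By \eqref{means} and dominated convergence, it remains to prove that $\|v_\tau-\tilde v_\tau\|_2\to0$ for each fixed $\tau$.

\paragraph{Step 4: comparison of the linearized flows.}
Set
\[
e_i(s,t)=\exp\Big(-\int_s^tV''(y_i,X_{u,i})\dd u\Big),
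\]
which lies in $(0,1]$ by convexity. Variation of constants gives
\begin{equation}\label{mild}
v_{t,i}=e_i(0,t)\,v_{0,i}-\int_0^te_i(s,t)\,(Pv_s)_i\dd s .
\end{equation}
By Gronwall's lemma, the random linear map $v_0\mapsto v_t$ has norm at most $e^{Ct}$ on $\ell^r$, however large $V''$ may be. The vector $v_0=2QX_0+b$ is flat. By (F1), so is $Pv_s$ for each fixed $s$.

We next claim that $\|V''(X_s)-\tilde V''(\tilde X_s)\|_1\to0$ for each $s$. At the uniform index $\iota$, we have $\P(y_\iota\ne\tilde y_\iota)\to0$. The variables $\kappa(y_\iota)$ and $X_{s,\iota}$ are tight, and $X_{s,\iota}-\tilde X_{s,\iota}\to0$ in probability. The bound \eqref{growth} on $V'''$ therefore gives convergence in probability. Lemma \ref{moments} gives boundedness in $L^2$, which proves the claim.

By dominated convergence, the vector with coordinates
\[
w_i=\min\Big(1,\int_0^\tau\big|V''(y_i,X_{s,i})-V''(\tilde y_i,\tilde X_{s,i})\big|\dd s\Big)
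\]
satisfies $\|w\|_1\to0$. Also, $|e_i(s,t)-\tilde e_i(s,t)|\le w_i$ for $s\le t\le\tau$. Subtracting the two versions of \eqref{mild}, we get for $t\le\tau$
\begin{align*}
\|v_t-\tilde v_t\|_2\le{}&\|v_0-\tilde v_0\|_2+\|wv_0\|_2+\int_0^\tau\big(\|wPv_s\|_2+\|(P-\tilde P)v_s\|_2\big)\dd s\\
&+C\int_0^t\|v_s-\tilde v_s\|_2\dd s .
\end{align*}
The first line on the right tends to $0$ by \eqref{means}, (F2) and dominated convergence. Gronwall's lemma concludes the proof. \qed

\subsection{Proof of Proposition \ref{concentration}}

Fix $\theta$ and $f\in\mathcal L_N$. For $g\in\R^N$, let $\psi_i(g;y_1,\dots,y_i)$ be the expectation of $f$ when $G=g$ and the recursion \eqref{model} is continued from $y_1,\dots,y_i$. It does not depend on $g_1,\dots,g_i$. We first construct functions $L_i(g)\le CN$ that bound the oscillation of $\psi_i$ in $y_i$ and satisfy
\begin{equation}\label{osc}
\max_i\E\,L_i(G)^s\le C_s\qquad\text{for all }s .
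\end{equation}

\begin{enumerate}[label=$\triangleright$,wide]
\item Assume \textbf{A2}(b). Continue from two values of $y_i$, using a maximal coupling at each step. For $l>i$, the probability $p_l$ of disagreement at index $l$ satisfies $p_l\le\sum_{j<l}a_{lj}p_j$. Summing gives $\sum_lp_l\le1+(1-1/K)\sum_lp_l$. We can therefore take $L_i=K$.

\item Assume \textbf{A2}(a). By log-concavity, every possible conditional density of $Y_l$ is bounded below by
\[
q_*(y\mid g_l)=\min\{q(y\mid g_l-K),\,q(y\mid g_l+K)\}.
\]
Its total mass $\alpha(g_l)$ is at least some $\alpha_R>0$ when $|g_l|\le R$, again by log-concavity. Declare each index $l$ \emph{fresh} with probability $\alpha(g_l)$, independently. Indices beyond $N$ count as fresh. At a fresh index, draw $Y_l$ from $q_*/\alpha$, with the same value in both continuations. At other indices, use the residual laws.

After $m$ consecutive fresh indices, the two continuations can be kept equal. Let $i+\tau_i$ be the end of the first such run after $i$. The continuations differ in at most $\tau_i$ coordinates, so we take $L_i(g)=\E[\tau_i\mid G=g]$.

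Consider the $2l$ blocks of length $m$ that follow $i$. If the sum of the $G_j^2$ over these blocks is at most $lR^2$, then at least $l$ blocks have all their coordinates in $[-R,R]$. This sum is stochastically smaller than $K\chi^2_{2lm}$. For $R$ large, we obtain
\[
\P(\tau_i>2lm)\le\P(K\chi^2_{2lm}>lR^2)+(1-\alpha_R^m)^l\le Ce^{-cl},
\]
which implies \eqref{osc}.
\end{enumerate}

Let $\psi(g)=\E[f(Y)\mid G=g]$. Given $G$, the increments of the Doob martingale of $f$ are bounded by $L_i(G)$. Azuma's inequality and \eqref{osc} give
\[
\E|f(Y)-\psi(G)|^s\le C_s\,\E\Big(\sum_iL_i(G)^2\Big)^{s/2}\le C_sN^{s/2}.
\]
Replacing $g_i$ by $g_i+t$, with $|t|\le1$, changes only the kernel that generates $Y_i$. By \eqref{growth} and \textbf{A1}, the change is at most $Ce^{C|g_i|}|t|$ in total variation. So $\psi$ is locally Lipschitz, with $|\partial_i\psi(g)|\le Ce^{C|g_i|}L_i(g)$. Since $\Gamma_\theta\preceq KI$, the Gaussian inequality of Pisier (1986) gives
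\[
\E|\psi(G)-\E\psi(G)|^s\le C_s\,\E|\nabla\psi(G)|^s\le C_sN^{s/2}.
\]
The two bounds prove the proposition. \qed

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Local asymptotic normality}

Let $F(y)$ be an entry of $J_N(\theta_0;y)$. By Theorem \ref{regular} and \eqref{kappa}, $F(Y)$ is bounded in $L^2$. In particular, $\I_N$ is bounded.

Suppose that $F(Y)$ minus its median does not tend to $0$ in probability. Then, along a subsequence and for some $\eta>0$, there are two sets of probability at least $3\eta$ on which the values of $F$ are at least $\eta$ apart. By \eqref{kappa} and inner regularity, they contain compact sets $S_1,S_2\subset\{|\kappa(y)|_4\le M\}$ of probability at least $\eta$, for a fixed $M$.

By Theorem \ref{regular}, $d_H(S_1,S_2)\ge\delta N$ for a fixed $\delta>0$. The function $f=d_H(\cdot,S_1)$ belongs to $\mathcal L_N$, and its variance is at least $\eta^2\delta^2N^2$. This contradicts Proposition \ref{concentration}. In view of the $L^2$ bound, we conclude that $J_N(\theta_0)-\I_N\to0$ in probability. A second application of Theorem \ref{regular} gives \eqref{hessian}, and Taylor's formula gives \eqref{lan}.

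We identify the limit of $\Delta_N$ by an argument of Le Cam (see Le Cam and Yang, 2000, Chapter 6). The sequence $\Delta_N$ is bounded in $L^2$. Pass to a subsequence on which $\I_N\to\I$ and $\Delta_N\Rightarrow\Delta$. Fix $u$, and set
\[
\theta_N=\theta_0+u/\sqrt N,\qquad Z_N=\exp\big(\ell_N(\theta_N)-\ell_N(\theta_0)\big).
\]
Then $\E_{\theta_0}Z_N=1$. We expand $\ell_N$ around $\theta_N$, where the score is centered under $\P_{\theta_N}$. By Theorem \ref{regular} and \eqref{kappa},
\[
\E_{\theta_0}[Z_N\log Z_N]=\E_{\theta_N}\big[\ell_N(\theta_N)-\ell_N(\theta_0)\big]\le C|u|^2 .
\]
Hence $Z_N$ is uniformly integrable, and \eqref{lan} gives $\E\exp(u^\top\Delta)=\exp(u^\top\I u/2)$. As $u$ is arbitrary, $\Delta\sim\mathcal N(0,\I)$.

\subsubsection{Consistency and limit distributions}

Fix $\eta>0$. Choose a $1/N$-net $\mathcal T$ of $\{\theta\in\Theta:|\theta-\theta_0|\ge\eta\}$ with at most $CN^d$ points. By \textbf{A4}, for large $N$ and each $\theta\in\mathcal T$, there is $f_\theta\in\mathcal L_N$ with $\E_\theta f_\theta-\E_{\theta_0}f_\theta\ge cN$. Let
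\[
E_\theta=\{f_\theta-\E_{\theta_0}f_\theta<cN/2\}.
\]
Proposition \ref{concentration} with $s=4d+2$ gives $\P_{\theta_0}(E_\theta^c)+\P_\theta(E_\theta)\le CN^{-2d-1}$. Therefore
\[
\P_{\theta_0}\big(e^{\ell_N(\theta)-\ell_N(\theta_0)}\ge N^{-d}\big)\le\P_{\theta_0}(E_\theta^c)+N^d\,\P_\theta(E_\theta)\le CN^{-d-1}.
\]
We sum over $\mathcal T$ and use the gradient bound of Theorem \ref{regular} between points of the net. This gives
\begin{equation}\label{far}
\sup_{|\theta-\theta_0|\ge\eta}e^{\ell_N(\theta)-\ell_N(\theta_0)}=O_\P(N^{-d}).
\end{equation}
Thus $\hat\theta_N$ is consistent.

By Theorem \ref{regular}, \eqref{hessian} and \textbf{A4}, there is $c>0$ with the following property. For small $\eta$ and large $N$, with probability as close to one as desired, $J_N(\theta)\succeq2cI$ on $\{|\theta-\theta_0|\le\eta\}$. On this event,
\begin{equation}\label{near}
\ell_N(\theta_0+u/\sqrt N)-\ell_N(\theta_0)\le|\Delta_N||u|-c|u|^2,\qquad|u|\le\eta\sqrt N .
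\end{equation}
So $\hat u=\sqrt N(\hat\theta_N-\theta_0)$ is bounded in probability. Comparing \eqref{lan} at $\hat u$ and at $u^*=\I_N^{-1}\Delta_N$ gives
\[
(\hat u-u^*)^\top\I_N(\hat u-u^*)=o_\P(1).
\]
This is the stated expansion. The Gaussian and $\chi^2$ limits follow from point 1), since every subsequence has a further subsequence on which $\I_N$ converges to an invertible matrix.

Let $\varpi$ be the prior density. The posterior density of $u=\sqrt N(\theta-\theta_0)$ is proportional to
\[
\varpi(\theta_0+u/\sqrt N)\exp\big(\ell_N(\theta_0+u/\sqrt N)-\ell_N(\theta_0)\big).
\]
By \eqref{far}, the integral of this function over $|u|>\eta\sqrt N$ is $O_\P(N^{-d/2})$. By \eqref{near}, its integral over $R<|u|\le\eta\sqrt N$ is small in probability for large $R$. On $|u|\le R$ we use \eqref{lan}. The function is therefore within $o_\P(1)$, in $L^1$, of $\varpi(\theta_0)\exp(u^\top\Delta_N-u^\top\I_Nu/2)$. Normalizing proves the last assertion of point 2).

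\subsubsection{The identification criterion}

The first part of \textbf{A4} follows at once from \eqref{ident}. Suppose that $u_N^\top\I_Nu_N\to0$ along a subsequence, for unit vectors $u_N$. Then $u_N^\top\Delta_N\to0$ in $L^2$. Fix $t>0$ and set $\theta_N=\theta_0+tu_N/\sqrt N$. By \eqref{lan}, the likelihood ratio of $\theta_N$ to $\theta_0$ tends to $1$ in probability. The total variation distance between $\P_{\theta_N}$ and $\P_{\theta_0}$ thus tends to $0$.

On the other hand, \eqref{ident} provides $f\in\mathcal L_N$ whose means under these two laws differ by at least $ct\sqrt N/2$. Both variances are at most $CN$. For large $t$, Chebyshev's inequality shows that the distance is at least $1/2$, a contradiction. \qed

\subsection{Proof of Proposition \ref{sharp}}

Let $\xi,\varepsilon_1,\dots,\varepsilon_n$ be independent standard Gaussian variables, let $N=n+1$, and set
\[
\varepsilon_0=\frac1{2\sqrt n}\sum_{i=1}^n\varepsilon_i+\frac{\sqrt3}2\,\xi,\qquad Y_0=\ind\{\varepsilon_0>0\},\qquad Y_i=\ind\{\theta+\varepsilon_i>0\}\quad(i\ge1).
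\]
Take $\Theta=[-1,1]$ and $\theta_0=0$. The covariance matrix of the noise has spectrum in $[1/2,3/2]$. Splitting off independent noise of variance $1/4$ gives a model \eqref{model} that satisfies \textbf{A1}, \textbf{A2}, and \textbf{A3} with $r=2$. The independent observations $Y_1,\dots,Y_n$ ensure \textbf{A4}.

Put $a^2=2/\pi$, $S_n=an^{-1/2}\sum_{i\ge1}(2Y_i-1)$ and $s=2Y_0-1$. Let $\theta=u/\sqrt n$. Given $Y_1,\dots,Y_n$, the variables $\varepsilon_1,\dots,\varepsilon_n$ are independent truncated Gaussian variables. Their means are $a(2Y_i-1)-a^2\theta+O(\theta^2)$ and their variances are $1-a^2+O(\theta)$. By the Berry--Esseen theorem, uniformly in the data,
\[
\P_\theta(Y_0=1\mid Y_1,\dots,Y_n)=\Phi\big(b(S_n-a^2u)\big)+o(1),\qquad b=(4-a^2)^{-1/2}.
\]
Under $\theta_0$, it follows that $(S_n,s)\Rightarrow(S,s)$, where $S\sim\mathcal N(0,a^2)$ and $\P(s=1\mid S)=\Phi(bS)$. The finite-dimensional distributions of the log-likelihood ratio converge to those of
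\[
u\mapsto\frac{S^2-(S-a^2u)^2}{2a^2}+\log\frac{\Phi\big(sb(S-a^2u)\big)}{\Phi(sbS)} .
\]
The log-likelihood is concave by Pr\'ekopa's theorem, and the limit has a unique maximizer. The maximizers therefore converge. If $z_*>0$ maximizes $-z^2/(2a^2)+\log\Phi(bz)$, we obtain $a^2\sqrt n\,\hat\theta_N\Rightarrow S-sz_*$. This limit has density
\[
\varphi_{a^2}(x+z_*)\,\Phi\big(b(x+z_*)\big)+\varphi_{a^2}(x-z_*)\,\Phi\big(-b(x-z_*)\big).
\]
The density is even, and it is equivalent to $\varphi_{a^2}(x+z_*)$ as $x\to+\infty$. No Gaussian density has both properties. \qed

\subsection{Proof of Corollary \ref{corprobit}}

Let $\sigma^2=1/(2K)$. In law, $\varepsilon=G+\sigma\xi$, where $G\sim\mathcal N(0,\Sigma_\rho-\sigma^2I)$ and $\xi$ is an independent standard Gaussian vector. Order the observations by site, then by date, then by species. This gives \eqref{model} with $q(1\mid h)=\Phi(h/\sigma)$. Assumptions \textbf{A1}, \textbf{A2}(a) and \textbf{A3} hold with $m=k(p+1)$ and a larger $K$.

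We now derive \eqref{ident} from \textbf{B3}. Let $\delta_i=\lambda_i(\gamma;Y)-\lambda_i(\gamma_0;Y)$ and
\[
f_1=\sum_i\mathrm{sign}(\delta_i)\big(Y_i-\Phi(\lambda_i(\gamma_0;Y))\big).
\]
A fixed positive multiple of $f_1$ belongs to $\mathcal L_N$. By \textbf{B3}, $\varepsilon_i$ is independent of the lagged responses in $\lambda_i$. Hence $\E_{\theta_0}f_1=0$ and $\E_\theta f_1\ge c\sum_i\E_\theta|\delta_i|$.

At dates $t>p$, each configuration of the $kp$ lagged responses has probability at least $c$. Indeed, given $G$ and the past, each value of $Y_l$ has probability at least $\Phi(-(K+|G_l|)/\sigma)$. So $\E_\theta|\delta_i|\ge c\max|\delta_i|$, the maximum being taken over configurations. The zero configuration controls the differences in $(C,B)$, by the design condition and the boundedness of the covariates. Comparing it with configurations that have a single nonzero entry controls the differences in the $A_l$. Thus
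\begin{equation}\label{gamma}
D_N(\theta)\ge c|\gamma-\gamma_0| .
\end{equation}

Let $\Phi_2(\cdot,\cdot;\varrho)$ be the standard bivariate Gaussian distribution function with correlation $\varrho$. Let $s_e$ be the sign of $\Sigma_\rho(e)-\Sigma_{\rho_0}(e)$, and set
\[
f_2=\sum_{e=\{i,j\}\in\mathcal E}s_e\Big(Y_iY_j-\Phi_2\big(\lambda_i(\gamma_0;Y),\lambda_j(\gamma_0;Y);\Sigma_{\rho_0}(e)\big)\Big).
\]
Again, a fixed positive multiple of $f_2$ belongs to $\mathcal L_N$, and $\E_{\theta_0}f_2=0$. The derivative of $\Phi_2$ in $\varrho$ is the bivariate density. It is bounded below here, because the first two arguments are bounded and $|\varrho|\le1-1/K$. Moreover, $\Phi_2$ is Lipschitz in these two arguments. Hence
\[
\E_\theta f_2\ge cN|\rho-\rho_0|-CN|\gamma-\gamma_0| .
\]
Together with \eqref{gamma}, this proves \eqref{ident}. \qed

\subsection{Proof of Corollary \ref{corcount}}

The vectors $\pi_e(\theta)$ stay in a fixed compact set of parameters of nondegenerate bivariate Gaussian laws. Let $p_\pi$ be the corresponding density of $(Y_i,Y_j)$. The map $\pi\mapsto p_\pi$ is $\mathcal C^1$ into $L^1((1+|y|^4)\,\nu^{\otimes2})$.

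In both models, the moments of $(Y_i,Y_j)$ of order at most $4$ determine, linearly, the expectations of $e^{H_i}$, $e^{H_j}$, $e^{2H_i}$, $e^{2H_j}$ and $e^{H_i+H_j}$. The logarithms of these five numbers form an invertible linear function of $\pi$. So $\pi\mapsto p_\pi$ is injective and has an injective differential. By compactness,
\[
\|p_\pi-p_{\pi'}\|_{L^1(\nu^{\otimes2})}\ge c|\pi-\pi'| .
\]
For each $e\in\mathcal E$, choose an event on $(Y_i,Y_j)$ that maximizes the difference between its probabilities under $\theta$ and under $\theta_0$. The sum of the indicators of these events, divided by the maximal degree of the graph, belongs to $\mathcal L_N$. This gives \eqref{ident}, and Theorem \ref{main} applies. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}\small
\item Armstrong, S. and Wu, W. (2022). $C^2$ regularity of the surface tension for the $\nabla\phi$ interface model. \emph{Comm. Pure Appl. Math.} 75.
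\item Ashford, J. R. and Sowden, R. R. (1970). Multi-variate probit analysis. \emph{Biometrics} 26.
\item Bickel, P. J., Ritov, Y. and Ryd\'en, T. (1998). Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models. \emph{Ann. Statist.} 26.
\item Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22.
\item Chib, S. and Greenberg, E. (1998). Analysis of multivariate probit models. \emph{Biometrika} 85.
\item Diggle, P. J., Tawn, J. A. and Moyeed, R. A. (1998). Model-based geostatistics. \emph{J. R. Stat. Soc. C} 47.
\item Douc, R., Moulines, \'E., Olsson, J. and van Handel, R. (2011). Consistency of the maximum likelihood estimator for general hidden Markov models. \emph{Ann. Statist.} 39.
\item Douc, R., Moulines, \'E. and Ryd\'en, T. (2004). Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime. \emph{Ann. Statist.} 32.
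\item Franchi, G. and Truquet, L. (2024). Theory and inference for multivariate autoregressive binary models with an application to absence-presence data in ecology. arXiv:2407.10260.
\item Fuh, C.-D. (2006). Efficient likelihood estimation in state space models. \emph{Ann. Statist.} 34.
\item Funaki, T. and Spohn, H. (1997). Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. \emph{Comm. Math. Phys.} 185.
\item Heagerty, P. J. and Lele, S. R. (1998). A composite likelihood approach to binary spatial data. \emph{J. Amer. Statist. Assoc.} 93.
\item Helffer, B. and Sj\"ostrand, J. (1994). On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74.
\item Jensen, J. L. (2010). On some problems in the article ``Efficient likelihood estimation in state space models''. \emph{Ann. Statist.} 38.
\item Jensen, J. L. and Petersen, N. V. (1999). Asymptotic normality of the maximum likelihood estimator in state space models. \emph{Ann. Statist.} 27.
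\item Jiang, J. (2013). The subset argument and consistency of MLE in GLMM. \emph{Ann. Statist.} 41.
\item Jiang, J. (2025). Asymptotic distribution of maximum likelihood estimator in generalized linear mixed models with crossed random effects. \emph{Ann. Statist.} 53.
\item Le Cam, L. and Yang, G. L. (2000). \emph{Asymptotics in Statistics: Some Basic Concepts}, 2nd ed. Springer.
\item Lee, L.-F. (2004). Asymptotic distributions of quasi-maximum likelihood estimators for spatial autoregressive models. \emph{Econometrica} 72.
\item Louis, T. A. (1982). Finding the observed information matrix when using the EM algorithm. \emph{J. R. Stat. Soc. B} 44.
\item Lov\'asz, L. and Vempala, S. (2006). Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. \emph{Proc. 47th IEEE FOCS}.
\item Mardia, K. V. and Marshall, R. J. (1984). Maximum likelihood estimation of models for residual covariance in spatial regression. \emph{Biometrika} 71.
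\item Meyers, N. G. (1963). An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa} 17.
\item Naddaf, A. and Spencer, T. (1997). On homogenization and scaling limit of some gradient perturbations of a massless free field. \emph{Comm. Math. Phys.} 183.
\item Pinkse, J. and Slade, M. E. (1998). Contracting in space: an application of spatial statistics to discrete-choice models. \emph{J. Econometrics} 85.
\item Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} 1206. Springer.
\item Poirier, D. J. and Ruud, P. A. (1988). Probit with dependent observations. \emph{Rev. Econ. Stud.} 55.
\item Rue, H., Martino, S. and Chopin, N. (2009). Approximate Bayesian inference for latent Gaussian models by using integrated nested Laplace approximations. \emph{J. R. Stat. Soc. B} 71.
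\item Tuzcuoglu, K. (2023). Composite likelihood estimation of an autoregressive panel ordered probit model with random effects. \emph{J. Bus. Econom. Statist.} 41.
\item Wang, H., Iglesias, E. M. and Wooldridge, J. M. (2013). Partial maximum likelihood estimation of spatial probit models. \emph{J. Econometrics} 172.
\item Whiteley, N. (2021). Dimension-free Wasserstein contraction of nonlinear filters. \emph{Stochastic Process. Appl.} 135.
\item Xu, X. and Lee, L.-F. (2015). Maximum likelihood estimation of a spatial autoregressive Tobit model. \emph{J. Econometrics} 188.
\item Zeger, S. L. (1988). A regression model for time series of counts. \emph{Biometrika} 75.
\end{list}

\end{document}
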